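\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{The Support Size of the Amplitude-Constrained Channel:\\ From Gaussian Noise to Every P\'olya Frequency Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K(A)$ be the support size of the capacity-achieving input of an additive noise channel with amplitude constraint $A$. For Gaussian noise, Wang, Barletta and Dytso proved a lower bound of order $A\sqrt{\log A}$, and it has since been shown that $K(A)\sim c_*A^{4/3}$ with $c_*\approx0.4002$. We determine the growth of $K(A)$ for every noise with a P\'olya frequency (totally positive) density. The answer is one explicit formula in the modulus of the characteristic function. It shows that the lower bound $(c_*-o(1))A^{4/3}$ holds for every unit-variance noise in this class, that only the Gaussian attains it, and that every larger exponent occurs. We also show that the sharp Gaussian lower bound survives the addition of impulsive interference, with no assumption of total positivity.

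The lower bound comes from a Liouville-type argument that controls how fast the output density flattens away from the endpoints. The upper bound comes from counting intersections with randomly shifted periodic inputs.
\end{abstract}

\section{Introduction}
Consider the channel $Y=X+Z$, where $|X|\le A$ almost surely and the noise $Z$ is independent of $X$. Its capacity is
\begin{equation}
C(A)=\max_{X:\,|X|\le A}I(X;Y).
\end{equation}
For all noises considered here the maximizing distribution $P_{X^*}$ is unique. Our subject is
\[
K(A)=|\supp(P_{X^*})|,
\]
which may be infinite.

For standard Gaussian noise, Smith~\cite{Smith} proved that $K(A)$ is finite. Dytso, Yagli, Poor and Shamai~\cite{DYPS} placed it between the orders $A$ and $A^2$. Wang~\cite{Wang} showed that the growth is superlinear, and the main theorem of Wang, Barletta and Dytso~\cite{WBD} gives a lower bound of order $A\sqrt{\log A}$. Their proof shows that the optimal output is nearly uniform and that a mixture of few Gaussians cannot be. Qualitative uniformity of the output goes back to Zhang~\cite{Zhang}.

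The exponent $4/3$ was predicted in~\cite{MTAM,AM} and has recently been confirmed. Firdaus, Barletta and Dytso~\cite{FBD} obtained a lower bound of that order. Li~\cite{Li} and, independently, Fan, Zou, Gao and Wang~\cite{FZGW} proved that
\begin{equation}\label{eq:gauss}
K(A)\sim c_*A^{4/3},\qquad c_*=\frac{3}{4\pi}\Big(\frac{3\pi}{2}\Big)^{1/3}.
\end{equation}
A second-order term and an additional power constraint are treated in~\cite{Power}, and Sibson's information in~\cite{Sibson}.

All of these results assume Gaussian noise, and their proofs use the heat equation or identities special to the Gaussian kernel. For other additive noises, Tchamkerten~\cite{Tch} and Fahs and Abou-Faycal~\cite{FA} give conditions under which the support is finite, but do not determine its size. It is therefore natural to ask whether superlinear growth is peculiar to the Gaussian, and which feature of the noise fixes the exponent and the constant in~\eqref{eq:gauss}.

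We answer both questions for P\'olya frequency noise. These are the noises for which convolution diminishes the number of sign changes~\cite{Sch,Karlin}, the property behind the upper bound in~\cite{DYPS}.

\subsection{Outline and Contributions}
Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} collects properties of the optimal input. Sections~\ref{sec:flat} and~\ref{sec:periodic} prove the estimates behind the lower and upper bounds, and Section~\ref{sec:proof} combines them. Section~\ref{sec:concl} lists open questions. Three auxiliary proofs are in the appendices.

The following heuristic, which is not used in the proofs, explains the answer. Put $\Psi(\omega)=-\log|\bbE\rme^{i\omega Z}|^2$, and suppose that the mass points near $x$ have spacing $2\pi/k(x)$. The optimality conditions involve two convolutions with the noise density. Together these damp the ripple of the input by $\rme^{-\Psi(k)}$ and shift its phase by $\frac12\Psi'(k)^2|k'|$. Optimality places the troughs of the final ripple at the mass points, so this shift should equal $\pi$. For Gaussian noise, this half-period mechanism is the one established by Li~\cite{Li}.

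\subsection{Notation}
Logarithms are natural, $x^+=\max\{x,0\}$, and $\hat h(z)=\int h(x)\rme^{-izx}\rmd x$. The noise density is $f_Z$, and
\[
T\nu=f_Z*\nu,\qquad T^*h(x)=\bbE[h(x+Z)].
\]
Functions are identified with the measures of which they are densities. The positive constants $c,C$ may change from line to line and never depend on $A$. They may depend on the noise, except in Section~\ref{sec:periodic} and Appendix~\ref{app:periodic}.

\section{Main Result}\label{sec:main}
By Schoenberg's theorem~\cite{Sch}, $Z$ has a P\'olya frequency density if and only if, up to an additive constant,
\begin{equation}\label{eq:PF}
Z=\sigma Z_0+\sum_j a_j(E_j-1),\qquad \sigma\ge0,\quad a_j\in\bbR,\quad 0<\sigma^2+\sum_ja_j^2<\infty .
\end{equation}
Here $Z_0$ is standard normal, the $E_j$ are standard exponential, and all are independent. Such densities are log-concave. They need not be symmetric, analytic or everywhere positive. Define
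\begin{equation}\label{eq:Psi}
\Psi(\omega)=-\log\big|\bbE\rme^{i\omega Z}\big|^2=\sigma^2\omega^2+\sum_j\log(1+a_j^2\omega^2)
\end{equation}
and
\begin{equation}\label{eq:N}
d(\omega)=\frac1{2\pi}\int_0^\omega\Psi'(t)^2\rmd t,\qquad
N(A)=\frac1\pi\int_0^\infty\big(A-d(\omega)\big)^+\rmd\omega\in[0,\infty].
\end{equation}

\begin{thm}\label{thm:main}
Let $Z$ have a P\'olya frequency density and let $0<\eps<1$. Then, for all sufficiently large $A$,
\begin{equation}
N\big((1-\eps)A\big)\le K(A)\le N\big((1+\eps)A\big).
\end{equation}
\end{thm}

The proof of the lower bound also applies to noises that are not totally positive.

\begin{thm}\label{thm:imp}
Let $Z=\sigma Z_0+Z_1$, where $\sigma>0$ and $Z_1$ is independent of $Z_0$. Suppose that $\bbE\rme^{\lambda|Z_1|}<\infty$ for some $\lambda>0$ and that $\inf_{\omega\in\bbR}|\bbE\rme^{i\omega Z_1}|>0$. Then
\begin{equation}
K(A)\ge(c_*-o(1))\,(A/\sigma)^{4/3}\qquad(A\to\infty).
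\end{equation}
\end{thm}

We comment on the consequences and the scope of these statements.
\begin{itemize}
\item If $\Psi'(\omega)\sim b\,\omega^{\alpha-1}$ with $b>0$ and $\frac12<\alpha\le2$, evaluating~\eqref{eq:N} gives
\begin{equation}
K(A)\sim\frac{2\alpha-1}{2\pi\alpha}\Big(\frac{2\pi(2\alpha-1)}{b^2}\Big)^{\frac1{2\alpha-1}}A^{\frac{2\alpha}{2\alpha-1}} .
\end{equation}
The case $\alpha=b=2$ is~\eqref{eq:gauss}. The densities $1/(\pi\cosh z)$ and $\exp(-z-\rme^{-z})$ both give $K(A)\sim A^2/\pi^2$. The choice $\sigma=0$, $a_j=j^{-1/\alpha}$ realizes each $\alpha\in(\frac12,2)$, so every exponent in $[4/3,\infty)$ occurs.
\item Since $\Psi'(\omega)/\omega\to2\sigma^2$, we always have $K(A)/A^{4/3}\to c_*\sigma^{-4/3}$, with limit $\infty$ if $\sigma=0$. Thus every unit-variance P\'olya frequency noise needs at least $(c_*-o(1))A^{4/3}$ points, and only the Gaussian attains this constant.
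\item No regular variation is assumed in Theorem~\ref{thm:main}. For $\sigma=0$ and $a_j=j^{-2}$ we have $d(\omega)\sim\frac\pi4\log\omega$, so $\log K(A)\sim4A/\pi$. If $d$ is bounded, the theorem says that the support is infinite for large $A$.
\item Theorem~\ref{thm:imp} covers Gaussian noise plus compound Poisson noise whose jumps have an exponential moment. It also covers every finite mixture of centered Gaussian densities, with $\sigma$ the smallest standard deviation.
\item For exactly Gaussian noise we recover~\eqref{eq:gauss}, which is due to~\cite{Li,FZGW}; the improvement is the removal of that hypothesis. As in those papers, and unlike in~\cite{WBD}, the threshold on $A$ is not explicit.
\end{itemize}

\section{Proofs and Techniques}
For the noise of Theorem~\ref{thm:imp} we use the convention $\Psi(\omega)=\sigma^2\omega^2$. That theorem then becomes the lower bound of Theorem~\ref{thm:main}, and we prove the two together.

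\subsection{Properties of the Noise and of the Optimal Input}\label{sec:prelim}
Put $n(\omega)=\omega\Psi'(\omega)$ for $\omega>0$. By~\eqref{eq:Psi}, $n$ is increasing, while $\Psi'(\omega)/\omega$ is bounded and nonincreasing. Hence, for $\lambda\ge1$ and $0\le k'<k$,
\begin{gather}
\Psi(k)\ge\frac{n(k)}2,\qquad \Psi'(k)^2\le C\Psi(k),\qquad \frac1\lambda\le\frac{\Psi'(\lambda k)}{\Psi'(k)}\le\lambda,\label{eq:reg}\\
d(k)-d(k')\ge\frac{(\Psi(k)-\Psi(k'))^2}{2\pi(k-k')}\ge\frac{\Psi'(k)}{4\pi}\big(\Psi(k)-\Psi(k')\big).\label{eq:dlow}
\end{gather}
The function $n$ is bounded exactly when $Z$ is a finite sum of exponential variables.

All our noises satisfy $f_Z(z)\le C\rme^{-c|z|}$ and have a nonvanishing characteristic function. The differential entropy $h(Y)$ is therefore weakly continuous and strictly concave in $P_X$, so $P_{X^*}$ exists and is unique. As in~\cite{Li,FZGW}, we normalize it by setting
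\[
\mu=\rme^{h(X^*+Z)}P_{X^*},\qquad f=T\mu,\qquad u=f-1,\qquad g=T^*\log f .
\]
Optimizing over the total mass shows that $\mu$ minimizes the convex functional
\[
\mathcal F(\nu)=\int(T\nu\log T\nu-T\nu)
\]
over finite nonnegative measures on $[-A,A]$. Differentiating in the directions $\delta_x$ and $\pm\mu$ gives the KKT conditions
\begin{equation}\label{eq:KKT}
g\ge0\ \text{ on }[-A,A],\qquad g=0\quad\mu\text{-a.e.}
\end{equation}

\begin{prop}\label{prop:basic}
If $n$ is bounded, then $K(A)=\infty$ for $A\ge C$. If $n$ is unbounded, the following hold for $A\ge C$.
\begin{itemize}
\item[(P$_1$)] $\mu([x,x+1])\le C$ and $f(x)\le C\rme^{-c(|x|-A)^+}$ for all $x$.
\item[(P$_2$)] $\sup_{|x|\le A-D}|u(x)|\to0$ as $D\to\infty$, uniformly in $A\ge D$.
\item[(P$_3$)] There is a function $q$, equal to $\log f$ for $|x|\le A-C$, with $|q(x)|\le C+C((|x|-A)^+)^2$ on $\bbR$, such that $\tilde g=T^*q$ satisfies
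\[
|\tilde g(x)-g(x)|\le C\rme^{-k(1+d(k)/4)}\qquad\text{whenever } k>0,\ |x|\le A-C-d(k)/2 .
\]
\end{itemize}
\end{prop}
\begin{proof}
See Appendix~\ref{app:basic}. One can take $q=\log f$ unless $\sigma=0$ and all $a_j$ have the same sign.
\end{proof}

Let $S=\supp(\mu)$. A \emph{gap} is a bounded component of $\bbR\setminus S$. Let $L(\omega)$ be the length of the convex hull of $S$ minus the total length of the gaps longer than $2\pi/\omega$. Then $L$ is nonincreasing and $0\le L\le2A$. Set
\begin{equation}\label{eq:M}
M(k)=1+\frac1{2\pi}\int_0^kL(\omega)\rmd\omega
=1+\frac{k\,\mathrm{Leb}(S)}{2\pi}+\sum_{\text{gaps }I}\min\Big\{\frac{k\,\mathrm{Leb}(I)}{2\pi},1\Big\}.
\end{equation}
Thus $M(\infty)=K(A)$. Moreover, $M(k)=\frac k{2\pi}\mathrm{Leb}(S+(0,2\pi/k))$. This is the mean number of open cells that meet $S$ in a uniformly shifted lattice of spacing $2\pi/k$.

\subsection{Flatness of the Optimal Output}\label{sec:flat}
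In this subsection $n$ is unbounded. We follow the strategy of~\cite{WBD,FBD}: a flat output forces a dense support. The use of both the vanishing and the minimality of $g$ at support points, through a localized Fourier identity, has a Gaussian precedent in~\cite{FZGW}.

For a frequency $k$, write $\ell=\Psi'(k)$ and $n=n(k)=k\ell$. Define
\begin{equation}\label{eq:p}
s(k)=\sum_j\frac{a_j^3k^2}{1+a_j^2k^2},\qquad
p(z)=\frac{\rme^{-\Psi(k)/2}\,\rme^{is(k)z/\ell}}{\bbE\rme^{-izZ/\ell}},
\end{equation}
continued analytically in $z$, with $s=0$ in the setting of Theorem~\ref{thm:imp}. The function $p$ describes deconvolution when lengths are measured in units of $\ell$. Note that $p(-z)=\overline{p(\bar z)}$.

\begin{lem}\label{lem:symbol}
For large $k$, $p$ is holomorphic near the strip $|\im z|\le60$, and on this strip
\begin{equation}\label{eq:pbounds}
|p(z)|\le C\exp\frac{(\re z)^2-n^2}{4n},\qquad
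|p(z)|\ge c\,\Big|\frac{\re z}n\Big|^{n/4}\ \text{ if }|\re z|\ge n .
\end{equation}
As $k\to\infty$, $p(n+z)/p(n)\to\rme^{z/2}$ locally uniformly.
\end{lem}
\begin{proof}
See Appendix~\ref{app:symbol}.
\end{proof}

For a center $b\in\bbR$ and a measure $h$, put
\[
G_b(\xi)=\rme^{-(\xi-b)^2/2},\qquad h^\sharp=\widehat{G_bh},\qquad \|h\|_\tau=\int\rme^{-\tau|\xi|}\,|h|(\mathrm d\xi).
\]

\begin{lem}\label{lem:loc}
Let $h_0$ be a real measure of polynomial growth. Let $h_1$ be its convolution with the kernel whose Fourier transform is $1/p(z)$, or with the one whose transform is $1/p(-z)$. For $\tau\in\{15,30\}$ and large $k$,
\begin{align}
|h_0^\sharp(\omega)|&\le C\rme^{\tau|b|}\,\|h_1\|_\tau\,\rme^{-(n-|\omega|)/4}, &&|\omega|\le n,\label{eq:low}\\
|h_1^\sharp(\omega)|&\le C\rme^{2\tau|b|}\,(\|h_0\|_\tau+\|h_1\|_\tau)\,(1+|\omega|-n)^{-2}, &&|\omega|\ge n.\label{eq:high}
\end{align}
\end{lem}
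\begin{proof}
Both symbols satisfy~\eqref{eq:pbounds}, so we treat $p(z)$. Suppose that $\psi$ is holomorphic near $|\im z|\le\tau$, and that $\psi$ and $p\psi$ have Gaussian decay there. Write
\[
\langle h,\psi\rangle=\int\hat\psi\rmd h,\qquad [\psi]=\max_\pm\int|\psi(x\pm i\tau)|\rmd x .
\]
A contour shift and Fubini's theorem give
\begin{equation}\label{eq:pair}
|\langle h,\psi\rangle|\le[\psi]\,\|h\|_\tau,\qquad \langle h_0,\psi\rangle=\langle h_1,p\psi\rangle .
\end{equation}
We have $h^\sharp(\omega)=\langle h,\psi_\omega\rangle$ for $\psi_\omega(z)=(2\pi)^{-1/2}\rme^{-(z-\omega)^2/2+ib(z-\omega)}$. If $|\omega|\le n$, then
\[
\frac{(\omega+t)^2-n^2}{4n}-\frac{t^2}2\le-\frac{n-|\omega|}4+\frac{|t|}2-\frac{t^2}4 .
\]
This bounds $[p\psi_\omega]$ and proves~\eqref{eq:low}.

For~\eqref{eq:high} we may assume $\omega\ge n$. We cannot divide by $p$ on the whole strip, because it may vanish there, but we can do so on $\Omega=\{\re z>n,\ |\im z|<2\tau\}$. Split Cauchy's formula
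\[
\frac{\psi_\omega(z)}{p(z)}1_\Omega(z)=\frac1{2\pi i}\int_{\partial\Omega}\frac{\psi_\omega(\zeta)}{p(\zeta)}\frac{\rme^{-(\zeta-z)^2}}{\zeta-z}\rmd\zeta=\psi^{\rm h}(z)+\psi^{\rm v}(z)
\]
into the contributions of the horizontal sides and of the vertical side. The function $\psi^{\rm h}$ is holomorphic on all of $|\im z|<2\tau$. For $|\im z|\le\tau$ and $t=\re z-n\neq0$,
\[
|\psi^{\rm v}(z)|\le C\rme^{2\tau|b|-(\omega-n)^2/2-t^2}\big(1+(-\log|t|)^+\big),\qquad |p(z)|\le C\rme^{t/2+t^2/(4n)} .
\]
Consequently $r=\psi_\omega-p\psi^{\rm h}=\psi_\omega1_{\{\re z<n\}}+p\psi^{\rm v}$ satisfies $[r]+[\psi^{\rm v}]\le C\rme^{2\tau|b|-(\omega-n)^2/2}$. Also, $(1+t/n)^{n/4}\ge(1+t/8)^2$ for $t\ge0$ and $n\ge8$, so $[1_\Omega\psi_\omega/p]\le C\rme^{\tau|b|}(1+\omega-n)^{-2}$. Now~\eqref{eq:high} follows from
\[
h_1^\sharp(\omega)=\langle h_0,\psi^{\rm h}\rangle+\langle h_1,r\rangle .\qedhere
\]
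\end{proof}

Fix $0<\eps<1$. Define frequencies $k_j$ by $n(k_0)=8$ and $\Psi(k_j)=\Psi(k_0)+j$. For a constant $D$ to be chosen, put
\[
\ell_j=\Psi'(k_j),\qquad s_j=s(k_j),\qquad d_j=D+(1+\eps)d(k_j).
\]
We have $\log(k_{j+1}/k_j)\le1/n(k_j)$. By~\eqref{eq:reg}, $\Psi'$ therefore varies by a factor of at most $\rme^{1/n(k_j)}$ on $[k_j,k_{j+1}]$. Using~\eqref{eq:dlow} and $|s'(k)|\le\Psi'(k)/(2k)$, we obtain, for $j\le m$,
\begin{equation}\label{eq:levels}
\lim_{m\to\infty}\frac{d_{m+1}-d_m}{\ell_m}=\frac{1+\eps}{2\pi},\qquad
d_m-d_j\ge\frac{(m-j)\ell_m}{4\pi},\qquad
|s_m-s_j|\le\frac{\pi(d_m-d_j)}{n(k_j)} .
\end{equation}

\begin{prop}\label{prop:flat}
There is $D$, depending only on $\eps$ and the noise, such that for all $A$, all $j\ge0$ and all $|x|\le A-d_j$,
\begin{equation}
|u(x-s_j)|\le\rme^{-\Psi(k_j)/2},\qquad \int_{x-\ell_j}^{x+\ell_j}|\tilde g|\le\ell_j\,\rme^{-\Psi(k_j)}.\tag{F$_j$}
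\end{equation}
For all $j$ beyond a threshold independent of $A$, each such $x$ lies within $(1+\eps)\pi/k_j$ of $S$.
\end{prop}
\begin{proof}
Take $D\ge D_0$, where $D_0$ is large compared with $|s_0|$ and the constants in Proposition~\ref{prop:basic}. We claim that there is $m_0$, independent of $D$ and $A$, such that (F$_0$), \dots, (F$_m$) imply (F$_{m+1}$) when $m\ge m_0$. This proves the first assertion, since (P$_2$) and (P$_3$) give (F$_0$), \dots, (F$_{m_0}$) once $D$ is large.

Consider any sequence of data $(m,D,A,x_0)$ with $m\to\infty$ such that (F$_0$), \dots, (F$_m$) hold and $|x_0|\le A-d_m$. Write $k=k_m$, $\ell=\ell_m$, $\Psi=\Psi(k)$ and
\[
U(\xi)=\rme^{\Psi/2}u(x_0-s_m+\ell\xi),\quad W(\xi)=\rme^{\Psi/2}q(x_0-s_m+\ell\xi),\quad H(\xi)=\rme^{\Psi}\tilde g(x_0+\ell\xi).
\]
Let $\tilde\mu(B)=\mu(x_0+\ell B)/\ell$ and $V=\tilde\mu-1$. Lemma~\ref{lem:loc} applies to $(V,U)$ with $p(z)$, and to $(W,H)$ with $p(-z)$. Since $\ell_{m+1}/\ell\to1$ and $(s_{m+1}-s_m)/\ell\to0$, the claim follows by contradiction if we show that, along a subsequence,
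\begin{equation}\label{eq:goal}
\sup_{|\xi|\le1}|U(\xi)|\to0,\qquad\int_{-2}^2|H|\to0 .
\end{equation}

\emph{Step 1: growth bounds.} By (F$_j$), we have $|U(\xi)|\le\rme^{(m-j)/2}$ whenever $\ell|\xi|\le d_m-d_j-|s_m-s_j|$. By~\eqref{eq:levels}, this range includes $|\xi|\le(m-j)/(8\pi)$. At these points $|u|\le1/2$ and $q=\log(1+u)$, so $|q-u|\le u^2$. For $|\xi|\ge m/(8\pi)-1$ we instead use (P$_1$), (P$_3$), $\rme^\Psi\le C\rme^{8\pi|\xi|}$ and $\ell^2\le C\Psi$. Together these give
\begin{equation}\label{eq:growth}
|U(\xi)|\le C\rme^{4\pi|\xi|},\qquad|W(\xi)-U(\xi)|\le C\rme^{-\Psi/2}\rme^{9\pi|\xi|}\qquad(\xi\in\bbR),
\end{equation}
and
\begin{equation}\label{eq:far}
|H(\xi)|\le C\rme^{9\pi|\xi|}\qquad(|\xi|\ge m/(8\pi)-1).
\end{equation}
If $j=m-\lceil4\pi t\rceil\ge0$, cover $[x_0-\ell t,x_0+\ell t]$ by the intervals in (F$_j$). Since $\ell_j\le\ell\rme^{(m-j)/8}$,
\[
\int_{-t}^t|H|\le C(t+\ell_j/\ell)\rme^{m-j}\le C\rme^{5\pi t}.
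\]
Hence $\|U\|_{15}$, $\|W\|_{30}$ and $\|H\|_{30}$ are bounded. Applying~\eqref{eq:low} with $\omega=0$ and $\tau=15$ gives $\int G_b\rmd\tilde\mu\le C\rme^{15|b|}$. As $\tilde\mu\ge0$, the norm $\|V\|_{30}$ is bounded too.

Pass to a subsequence along which $\rme^{-in\xi}U(\xi)$ converges weak-$*$ on compact sets to a function $E$. Keeping $m-j$ fixed in the first bound of this step and using~\eqref{eq:levels}, we get the sharper estimate
\begin{equation}\label{eq:E}
|E(\xi)|\le2\exp\frac{\pi|\xi|}{1+\eps}.
\end{equation}

\emph{Step 2: concentration at the frequencies $\pm n$.} Fix $b$. Lemma~\ref{lem:loc} gives
\begin{equation}\label{eq:dom}
|V^\sharp(\omega)|+|U^\sharp(\omega)|\le C_b\rme^{-(n-|\omega|)^+/4},\qquad
|H^\sharp(\omega)|+|U^\sharp(\omega)|\le\frac{C_b}{(1+(|\omega|-n)^+)^2}.
\end{equation}
For the first bound on $U^\sharp$ we used $U^\sharp=W^\sharp+O(\rme^{-n/4})$, which follows from~\eqref{eq:growth} and~\eqref{eq:reg}. Next, note that
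\[
\rme^{\pm(z-n)/2}\psi_{n+\omega}(z)=\rme^{\pm(\omega+ib)/2+1/8}\,\psi_{n+\omega\pm1/2}(z).
\]
Apply~\eqref{eq:pair} to $(V,U)$ with $\psi_{n+\omega}$, and to $(W,H)$ with $\rme^{-(z-n)/2}\psi_{n+\omega}$. By Lemma~\ref{lem:symbol} and dominated convergence, for each fixed $\omega$,
\begin{align*}
V^\sharp(n+\omega)/p(n)&\to\rme^{(\omega+ib)/2+1/8}E^\sharp(\omega+\tfrac12),\\
\overline{p(n)}\,H^\sharp(n+\omega)&\to\rme^{-(\omega+ib)/2+1/8}E^\sharp(\omega-\tfrac12).
\end{align*}
Introduce the entire function
\[
Q(\zeta)=\int|E(\xi)|^2\rme^{-(\xi-\zeta)^2}\rmd\xi .
\]
By~\eqref{eq:dom} and Plancherel's theorem, for each fixed $\theta\in\bbR$,
\begin{equation}\label{eq:bilinear}
\frac1{2\pi}\int_0^\infty\overline{V^\sharp(\omega)}H^\sharp(\omega)\rme^{i\omega\theta/n}\rmd\omega\to\rme^{i\theta}\rme^{1/4-ib}\int|G_bE|^2\rme^{i\xi}\rmd\xi=\rme^{i\theta}Q(b+\tfrac i2).
\end{equation}

\emph{Step 3: the optimality conditions.} Let
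\[
\mathcal I(\theta)=\int G_b(\xi)\,(G_bH)(\xi+\theta/n)\,\tilde\mu(\mathrm d\xi).
\]
Writing $\tilde\mu=1+V$, and using Fourier inversion and~\eqref{eq:bilinear}, we find
\begin{equation}\label{eq:I}
\mathcal I(\theta)=\int G_b^2H+2\re\big(\rme^{i\theta}Q(b+\tfrac i2)\big)+o(1).
\end{equation}
By Cauchy--Schwarz, $\Psi\le\sqrt{2\pi k\,d(k)}=o(k(1+d(k)))$. So (P$_3$) gives $H(\xi)=\rme^\Psi g(x_0+\ell\xi)+o(1)$ uniformly for $|\xi|\le d_m/(2\ell)$. This range contains $|\xi|\le m/(8\pi)$, and by~\eqref{eq:far} the remaining $\xi$ contribute $o(1)$ to $\mathcal I(\theta)$.

The conditions~\eqref{eq:KKT} now give $\mathcal I(0)=o(1)$ and $\mathcal I(\theta)\ge-o(1)$. Hence $\re((\rme^{i\theta}-1)Q(b+\frac i2))\ge0$ for every $\theta$. In other words,
\begin{equation}\label{eq:sign}
Q(b+\tfrac i2)\ \text{ is real and nonpositive for every }b\in\bbR .
\end{equation}

\emph{Step 4: a Liouville argument.} The function $Q$ is real on the lines $\im\zeta=0$ and $\im\zeta=\frac12$. By Schwarz reflection it has period $i$, so $Q(\zeta)=\sum_{l\in\bbZ}Q_l\rme^{2\pi l\zeta}$. By~\eqref{eq:E},
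\[
|Q(\zeta)|\le C\rme^{2\pi|\re\zeta|/(1+\eps)}\qquad(|\im\zeta|\le1),
\]
which forces $Q_l=0$ for $l\ne0$. Thus $Q$ is constant. It is nonnegative on $\bbR$, so~\eqref{eq:sign} gives $Q=0$, and hence $E=0$.

Take $b=0$. By~\eqref{eq:dom}, $U^\sharp\to0$ in $L^1$, so $G_0U\to0$ uniformly. By~\eqref{eq:I} at $\theta=0$, $\int G_0^2H\to0$, and by Step~3 the negative part of $H$ contributes $o(1)$ to this integral. This proves~\eqref{eq:goal}, and with it every (F$_j$).

\emph{Step 5: gaps.} We use a band-limited test function of the kind used in~\cite[Lemma~3.1]{FZGW}. The lowest Dirichlet eigenvalue of an interval of length one is $\pi^2$. So there is $\chi_0$, with $\hat\chi_0\in C_c^\infty(-\frac12,\frac12)$, such that
\[
\chi(t)=\big((1+\eps)^2\pi^2-t^2\big)|\chi_0(t)|^2
\]
has positive integral. The transform $\hat\chi$ has compact support in $(-1,1)$. The bound on $V^\sharp$ in~\eqref{eq:dom} now holds uniformly in $A$ and $|x_0|\le A-d_m$, so
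\[
n\int\chi(n\xi)G_0(\xi)\,\tilde\mu(\mathrm d\xi)=n\int\chi(n\xi)G_0(\xi)\rmd\xi+O(\rme^{-cn})\to\int\chi>0 .
\]
For large $m$, $\tilde\mu$ must therefore have mass in $|n\xi|\le(1+\eps)\pi$. This is the last assertion.
\end{proof}

\subsection{Comparison With Periodic Inputs}\label{sec:periodic}
In this subsection $Z=\sum_{j=1}^Ja_jE_j$ is a finite sum, with nonzero coefficients of both signs. Then $\log f$ has linear growth, and $g$ is continuous and vanishes on $S$. All estimates are uniform in $J$, the $a_j$ and $A$, which will let us reach~\eqref{eq:PF} by approximation.

Let $T_a$ be convolution with the law of $aE_1$, so that $w=T_av$ solves $w+aw'=v$. Put $a_{J+j}=-a_j$. For an input measure $\nu$, define
\[
w_j[\nu]=\begin{cases}T_{a_j}\cdots T_{a_1}\nu-1,&1\le j\le J,\\ T_{a_j}\cdots T_{a_{J+1}}\log T\nu,&J<j\le2J.\end{cases}
\]
We write $w_j=w_j[\mu]$, so $w_{2J}=g$. This chain replaces the two heat flows of~\cite{Li}. In the spirit of Kolmogorov's comparison theorem~\cite{Kol}, we compare it with $\bar w_j=w_j[\nu_{k,\theta}]$, where
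\[
\nu_{k,\theta}=\gamma(k)\frac{2\pi}k\sum_{m\in\bbZ}\delta_{(2\pi m-\theta)/k}
\]
and $\gamma(k)>0$ is chosen so that $\min\bar w_{2J}=0$. Set
\[
t_j(k)=\frac{a_j^2k^2}{1+a_j^2k^2},\quad n_j(k)=\sum_{l\le j}t_l(k),\quad\rho_j(k)=\prod_{l\le j}\frac1{1+ia_lk},\quad R_j(k)=2|\rho_j(k)| .
\]
Then $n_{2J}=n$, $kR_j'=-n_jR_j$ and $R_j\le2\rme^{-n_j/2}$.

\begin{lem}\label{lem:periodic}
If $n=n(k)$ is large, then $\bar w_{2J}$ has exactly one zero per period. If also $\min\{n_j,n-n_j\}\ge\frac12\sqrt n$, then
\[
\bar w_j(x)=R_j(k)\big(\cos\varphi+r_j(k,\varphi)\big),\qquad\varphi=kx+\theta+\arg\rho_j(k),
\]
where $\partial_\varphi^lr_j$ and $k\partial_k\partial_\varphi^lr_j$, $0\le l\le3$, are continuous and tend to zero uniformly as $n\to\infty$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:periodic}.
\end{proof}

Let $\sfZ_j(k)$ be the number of sign changes of $w_j-\bar w_j$, averaged over $\theta\in[0,2\pi)$. Note that $w_j$ tends to $-1$ or $-\infty$ at both ends of the line, so this difference is negative and bounded away from zero there. The next lemma says that on average at most two sign changes are lost along the whole chain.

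\begin{lem}\label{lem:count}
We have $2M(k)\ge\sfZ_1(k)\ge\dots\ge\sfZ_{2J}(k)$. Suppose that $n(k)$ is large, $j\ge4$, and $w_j-\bar w_j$ has only simple zeros for a.e.\ $\theta$. Then $\sfZ_j(k)\ge2M(k)-2$.
\end{lem}
\begin{proof}
By Rolle's theorem, $T_a$ does not increase the number of sign changes. Taking logarithms of two functions does not change the sign of their difference. For a.e.\ $\theta$, the measure $\mu-\nu_{k,\theta}$ is nonnegative on the open lattice cells that meet $S$ and nonpositive elsewhere. The first assertion follows from the interpretation of $M(k)$ after~\eqref{eq:M}.

If the zeros of $w_j-\bar w_j$ are simple, multiplying $\nu_{k,\theta}$ by $\rme^{-\eta}$, with $\eta>0$ small, does not change their number. The last difference in the chain becomes $g-\bar w_{2J}+\eta$. Suppose that $r$ open cells of the lattice $\{\bar w_{2J}=0\}$ meet $S$, and pick a point of $S$ in each. For small $\eta$, the last difference is negative at these points. By~\eqref{eq:KKT}, it is positive at the lattice points between them. So it has at least $2r-2$ sign changes, and the mean of $r$ is $M(k)$.
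\end{proof}

We now show that if the spacing of the support shrank too quickly, more than two sign changes would be lost.

\begin{prop}\label{prop:band}
There is an absolute constant $C_0\ge1$ such that, for each small $\eps>0$, there is $n_0(\eps)$ with the following property. If $n(k)\ge n_0(\eps)$ and $k^+=(1+\eps)k$, then $K(A)\le M(k^+)+1$ or
\begin{equation}\label{eq:band}
L(k)-L(k^+)\ge2(1-C_0\eps)\big(d(k^+)-d(k)\big).
\end{equation}
\end{prop}
\begin{proof}
Rescale so that $[k,k^+]=[1,1+\eps]$, which frees the letter $k$. The symbols $n,n_j,t_j$ without an argument denote values at frequency $1$. Here $o(1)$ refers to $n\to\infty$ with $\eps$ fixed. Define $\Lambda$ and $\lambda$ by
\[
\Lambda=L(1)-L(1+\eps)=\lambda\eps n^2/\pi .
\]
By~\eqref{eq:reg}, inequality~\eqref{eq:band} follows from $\lambda\ge1-C\eps$, so we may assume $\lambda\le1$.

Call $j$ \emph{good} if $\sqrt n\le n_j\le n-\sqrt n$. For good $j$, Lemma~\ref{lem:periodic} applies to $j$ and $j-1$ at all frequencies $\kappa\in[1,1+\eps]$, and $w_{j-1},w_j\in C^2$. In Steps 1--4 we fix a good $j$ and write $w,\bar w,R,a$ for $w_j,\bar w_j,R_j,a_j$.

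\emph{Step 1: local frequency and phase.} Let
\[
F(\kappa,\varphi)=R(\kappa)(\cos\varphi+r_j(\kappa,\varphi)),\qquad \Pi=(F,\kappa F_\varphi),
\]
so that $\Pi$ is the value of $(\bar w,\bar w')$. By Lemma~\ref{lem:periodic}, the Jacobian of $\Pi$ is $(1+o(1))n_j(\kappa)R^2$. Each curve $\Pi(\kappa,\cdot)$ is strictly star-shaped about the origin. Since the Jacobian does not vanish, these curves are nested, and they shrink as $\kappa$ grows. Thus $\Pi$ is a diffeomorphism onto an annulus.

Whenever $(w,w')(x)$ lies in the annulus, define $k(x)$, $\varphi(x)$ and $y(x)$ by
\[
(w,w')=\Pi(k,\varphi),\qquad w''=k^2F_{\varphi\varphi}(k,\varphi)+kR(k)\,y .
\]
Differentiating the first relation gives
\[
F_\kappa k'+F_\varphi(\varphi'-k)=0,\qquad(\kappa F_\varphi)_\kappa\,k'+kF_{\varphi\varphi}(\varphi'-k)=kRy,
\]
and therefore
\begin{equation}\label{eq:ode}
k'=\frac{k}{n_j(k)}\,y\,(\sin\varphi+o(1)),\qquad|\varphi'-k|\le C|y| .
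\end{equation}
The function $w-\bar w$ has a multiple zero at $x$ only if $\bar w$ has frequency $k(x)$ and phase $\varphi(x)$ there. Such parameters $(\kappa,\theta)$ lie on countably many $C^1$ curves. For almost every $(\kappa,\theta)$ all zeros are therefore simple, and the same holds at level $j-1$. By Lemma~\ref{lem:count}, for a.e.\ $\kappa$,
\begin{equation}\label{eq:budget}
|\sfZ_j(\kappa)-2M(\kappa)|\le2,\qquad\sum_{l\text{ good}}\big(\sfZ_{l-1}(\kappa)-\sfZ_l(\kappa)\big)\le2 .
\end{equation}

\emph{Step 2: the first alternative.} The curve $(w,w')$ starts and ends outside the outer boundary of the annulus. Suppose that it never reaches the inner boundary, and take $\kappa=1+\eps$. By star-shapedness, $w-\eta\bar w$ has only simple zeros for every $\eta\in[0,1]$. These zeros stay in a compact set, so their number is constant in $\eta$. Hence $w$ has $\sfZ_j(1+\eps)\le2M(1+\eps)$ zeros, all simple.

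As $\kappa\to\infty$, the Fourier series in Appendix~\ref{app:periodic} show that $\bar w\to0$ in $C^1$. For large $\kappa$, $w-\bar w$ thus has the same number of zeros as $w$, all simple. Lemma~\ref{lem:count} gives $2M(\infty)-2\le2M(1+\eps)$, which is the first alternative.

From now on we may assume that, for every good $j$, the curve crosses the annulus at least twice.

\emph{Step 3: the length spent in the annulus.} Fix $\beta\in C_c^\infty(1,1+\eps)$ with $0\le\beta\le1$ and $\int\beta\ge\eps(1-\eps)$. Being nonnegative and $C^2$, it satisfies $|\beta'|=O_\eps(\sqrt\beta)$. We set $\beta(k(x))=\beta'(k(x))=0$ off the annulus. We claim that
\begin{equation}\label{eq:winding}
-\pi\int\beta''(\kappa)\sfZ_j(\kappa)\rmd\kappa=\int\big[\beta(k)+\beta'(k)(\varphi'-k)\big]\rmd x .
\end{equation}

Neither side changes if we modify $w$ far away, keeping it below every $\bar w$, so that it equals one constant for $|x|\ge X$. Extend the map $\Pi(\kappa,\varphi)\mapsto\rme^{i\varphi}/\kappa$ homogeneously along rays, inside and outside the annulus. This gives a bi-Lipschitz homeomorphism $\Theta:\bbR^2\to\bbC$ with the same orientation as $\Theta_0(\xi_1,\xi_2)=\xi_1-i\xi_2$. Hence
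\[
\frac{\Theta(P)-\Theta(\bar P)}{\Theta_0(P)-\Theta_0(\bar P)}
\]
has a continuous logarithm on the set of pairs $P\ne\bar P$.

Take $P=(w,w')$ and $\bar P=(\bar w,\bar w')$. At each simple zero of $w-\bar w$, the denominator crosses the imaginary axis counterclockwise. So $\pi$ times the number of zeros is the change in the argument of the numerator over $[-X,X]$, up to endpoint terms. These terms cancel on averaging over $\theta$, since $(P,\bar P)$ has the same distribution at both ends.

Write $z=\Theta(P)$ and $z_0=\Theta(\bar P)$. Then $z_0'=i\kappa z_0$, and $z_0$ is uniform on the circle of radius $1/\kappa$. The average of $\im\frac{z'-i\kappa z_0}{z-z_0}$ equals $\kappa$ if $|z|<1/\kappa$, and $\im(z'/z)$ if $|z|>1/\kappa$. Its integral against $\beta''(\kappa)$ is $k\beta'(k)-\beta(k)-\varphi'\beta'(k)$ when $P$ is in the annulus, and zero otherwise. Fubini's theorem applies because $1/|z-z_0|$ is locally integrable in the plane. This proves~\eqref{eq:winding}.

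By~\eqref{eq:budget} and~\eqref{eq:M}, the left side of~\eqref{eq:winding} is $\int\beta'L+O_\eps(1)\le\Lambda+O_\eps(1)$. Put $B=\int\sqrt{\beta(k)}\,|y|\rmd x$. By~\eqref{eq:ode}, the derivative of $\beta(k)\sin(2\varphi)/(2k)$ is $\beta(k)\cos2\varphi+O_\eps(\sqrt{\beta(k)}|y|)$, and it integrates to zero. We conclude that
\begin{equation}\label{eq:length}
\int\beta(k)\rmd x\le\Lambda+O_\eps(1+B),\qquad\int\beta(k)\sin^2\varphi\rmd x\le\frac\Lambda2+O_\eps(1+B).
\end{equation}

\emph{Step 4: the zeros lost in one convolution.} Define
\[
\cH_j=\int_{\{\beta(k(x))>0\}}\int_0^\eps2(|y(x)|-\eta)^+\rmd\eta\rmd x .
\]
We claim that
\begin{equation}\label{eq:loss}
\int_1^{1+\eps}\big(\sfZ_{j-1}(\kappa)-\sfZ_j(\kappa)\big)\rmd\kappa\ge(1-C\eps)\frac{t_j}{2\pi n_j}\cH_j .
\end{equation}
Let $v=w+aw'$ and $\bar v=\bar w+a\bar w'$. The zeros of $v-\bar v$ are those of $w_{j-1}-\bar w_{j-1}$, also when $j=J+1$. They are the critical points of $\rme^{x/a}(w-\bar w)$, whose modulus tends to $0$ at one end of the line and to $\infty$ at the other. When all zeros are simple, the number lost from level $j-1$ to level $j$ is thus twice the number of positive local minima of this modulus. These are the points where
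\begin{equation}\label{eq:bad}
v=\bar v,\qquad(w-\bar w)\,\frac{v'-\bar v'}a>0 .
\end{equation}

At a fixed $x$, the measure $\mathrm d\kappa\rmd\theta/(2\pi)$ gives $(\bar w,\bar w')$ the density $\varrho=(1+o(1))/(2\pi n_j(\kappa)R(\kappa)^2)$ on the annulus. The condition $v=\bar v$ defines the line $(\bar w,\bar w')=(w+\xi,w'-\xi/a)$, $\xi\in\bbR$. By the area (Kac--Rice) formula, the left side of~\eqref{eq:loss} equals
\begin{equation}\label{eq:KR}
2\iint\varrho\,\Big|\frac{v'-\bar v'}a\Big|\,1_{\{\eqref{eq:bad}\text{ holds}\}}\rmd\xi\rmd x .
\end{equation}

Keep only those $x$ with $\beta(k(x))>0$, and only $\xi=-\operatorname{sgn}(y)\,t_j(k)R(k)\eta/k$ with $0<\eta<\eps$. On this segment $(\bar w,\bar w')$ moves by $O(\eps R)$. So $\kappa$ moves by $O(\eps/n_j)$, the segment stays in the annulus, and $\varrho\ge(1-C\eps)/(2\pi n_jR(k)^2)$. By Lemma~\ref{lem:periodic}, $\bar w''$, viewed as a function of $(\bar w,\bar w')$, has gradient $(-\kappa^2,0)+o(1)$. Therefore
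\[
\frac{v'-\bar v'}a=kRy+(1+o(1))(k^2+a^{-2})\xi=\operatorname{sgn}(y)\,kR\,\big(|y|-(1+o(1))\eta\big).
\]
Since $w-\bar w=-\xi$, condition~\eqref{eq:bad} holds when the last bracket is positive. Substituting in~\eqref{eq:KR} and using $t_j(k)\ge t_j$ gives~\eqref{eq:loss}.

\emph{Step 5: summation.} For $0\le\eta_0\le\eps$,
\begin{equation}\label{eq:huber}
\int_0^\eps2(|y|-\eta)^+\rmd\eta\ge2\eta_0|y|-\eta_0^2 .
\end{equation}
Let $\delta=4\pi n_j/n^2=o(1)$. Taking $\eta_0=\delta\sqrt{\beta(k)}$ and using~\eqref{eq:length} gives
\begin{equation}\label{eq:B}
\delta B\le\cH_j+\delta^2\Lambda+O_\eps(\delta^2).
\end{equation}
The two crossings give $\int\beta(k)|k'|\rmd x\ge2\int\beta$. By~\eqref{eq:ode},
\[
\int\beta(k)\,|y\sin\varphi|\rmd x\ge2\eps(1-2\eps)n_j-o(B).
\]
Now take $\eta_0=\delta\beta(k)|\sin\varphi|$ in~\eqref{eq:huber} and use~\eqref{eq:length} again:
\[
\cH_j\ge4\delta\eps(1-2\eps)n_j-\tfrac12\delta^2\Lambda-o(\delta B)-O_\eps(\delta^2).
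\]
We have $4\delta\eps n_j=\delta^2\eps n^2/\pi=16\pi\eps n_j^2/n^2$. Absorbing the error terms by~\eqref{eq:B}, we obtain
\[
\cH_j\ge\Big(1-\frac\lambda2-C\eps\Big)\frac{16\pi\eps n_j^2}{n^2}.
\]
Finally, $t_j=n_j-n_{j-1}<1$ implies $\sum_{j\text{ good}}t_jn_j\ge(\frac12-o(1))n^2$. Summing~\eqref{eq:loss} over good $j$ and comparing with~\eqref{eq:budget} yields
\[
2\eps\ge4\eps\Big(1-\frac\lambda2-C\eps\Big).
\]
Hence $\lambda\ge1-C\eps$, as required.
\end{proof}

\subsection{Proof of the Main Theorems}\label{sec:proof}
\emph{Lower bound.} If $n$ is bounded, Proposition~\ref{prop:basic} gives $K(A)=\infty$ for large $A$. Otherwise let $k$ be large, and choose $m$ with $k_m\le k<k_{m+1}$. Recall that $k_{m+1}/k_m\to1$. By Proposition~\ref{prop:flat}, the interval $|x|\le A-D-1-(1+\eps)d(k)$ lies in the convex hull of $S$ and meets no gap longer than $2\pi(1+\eps)^2/k$. Therefore
\[
L\big(k/(1+\eps)^2\big)\ge2\big(A-C_\eps-(1+\eps)d(k)\big)^+ .
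\]
Since $L$ is nonincreasing, this holds for all $k>0$ after enlarging $C_\eps$. Integrating, and using that $N$ is convex with $N(0)=0$, we get
\[
K(A)\ge\frac1{1+\eps}N\Big(\frac{A-C_\eps}{1+\eps}\Big)\ge N\Big(\frac{A-C_\eps}{(1+\eps)^2}\Big).
\]
As $\eps$ is arbitrary, this proves Theorem~\ref{thm:imp} and the lower bound in Theorem~\ref{thm:main}.

\emph{Upper bound.} First let $Z$ be a finite sum as in Section~\ref{sec:periodic}, and suppose that $n(\kappa_0)\ge n_0(\eps)$. Put $\kappa_j=(1+\eps)^j\kappa_0$. Let $m$ be the first index for which~\eqref{eq:band} fails at $k=\kappa_m$, with $m=\infty$ if there is none. Summing~\eqref{eq:band} gives
\[
L(\omega)\le2\Big(A+d(\kappa_0)-(1-C_0\eps)\,d\big(\omega/(1+\eps)\big)\Big)\qquad(\omega<\kappa_{m+1}).
\]
By Proposition~\ref{prop:band}, or trivially if $m=\infty$, we have $K(A)\le M(\kappa_{m+1})+1$. Thus
\begin{equation}\label{eq:upper}
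K(A)\le2+N\Big(\frac{A+d(\kappa_0)}{1-C_0\eps}\Big)\qquad\text{for every }A>0 .
\end{equation}

Now let $Z$ be as in~\eqref{eq:PF}. If $d$ is bounded, then $N(A)=\infty$ for large $A$ and there is nothing to prove. Otherwise $n$ is unbounded, and we fix $\kappa_0$ with $n(\kappa_0)>n_0(\eps)$. Using further independent exponentials $E_j'$, put
\[
Z^{(r)}=\sum_{j\le r}a_j(E_j-1)+\frac{\sigma+1/r}{\sqrt{2r}}\sum_{j=1}^{2r}(-1)^jE_j' .
\]
Then $Z^{(r)}\to Z$ in law, and the corresponding functions $\Psi'$ converge locally uniformly. So~\eqref{eq:upper} applies to $Z^{(r)}$ for large $r$, and its right side converges to the one for $Z$.

The densities of $Z^{(r)}$ are log-concave, with mean zero and convergent variances. They therefore share a bound $C\rme^{-c|z|}$ and converge to $f_Z$ in $L^1$; see~\cite{CS}. For fixed $A$, it follows that $h(X+Z^{(r)})\to h(X+Z)$ uniformly over admissible inputs. By uniqueness, the optimal inputs converge weakly to $P_{X^*}$. The support size is lower semicontinuous under weak convergence, so~\eqref{eq:upper} holds for $Z$.

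Since $N$ is convex and tends to infinity, the additive constants in~\eqref{eq:upper} can be absorbed by increasing $\eps$ when $A$ is large. This completes the proof. \qed

\section{Conclusion}\label{sec:concl}
For every P\'olya frequency noise, the growth of the optimal support is governed by $\int\Psi'^2$. The Gaussian law~\eqref{eq:gauss} is the case $\Psi(\omega)=\omega^2$, and it is the slowest growth in the class at a given variance.

Two questions are not settled here. The first is whether the bound in Theorem~\ref{thm:imp} is always attained; our upper bound uses total positivity throughout. The second is whether $K(A)\ge N(A)$ holds at every amplitude. This would give the non-asymptotic Gaussian bound $K(A)\ge c_*A^{4/3}$, which the compactness argument in Proposition~\ref{prop:flat} does not provide.

\appendix
\section{Proof of Proposition~\ref{prop:basic}}\label{app:basic}
Suppose first that $Z=aE_1$, where by reflection $a>0$. The measure $a\delta_{-A}+1_{[-A,A]}+a(\rme-1)\delta_A$ has output $1$ on $(-A,A)$ and $\rme^{1-(x-A)/a}$ for $x>A$. It satisfies $g=0$ on $[-A,A]$. By convexity it is optimal, so $K(A)=\infty$. We exclude this case below. The proofs of (P$_1$) and (P$_2$) cover all the other noises, whether or not $n$ is bounded.

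\emph{Proof of (P$_1$).} Let $\nu$ be the restriction of $\mu$ to a unit interval, and suppose that it has mass $m>0$. By~\eqref{eq:KKT} and the Gaussian entropy bound,
\[
0=\int T\nu\log f\ge\int T\nu\log T\nu\ge m\log m-\frac m2\log\big(2\pi\rme(\Var Z+1)\big).
\]
So $m\le C$. The bound on $f$ follows from the exponential tails of $f_Z$.

We also note that $|f'|\le C$. Indeed, $Z$ is the sum of two independent variables, one with a density of bounded variation and the other with a density bounded by $C\rme^{-c|z|}$.

\emph{Proof of (P$_2$).} Let $\Phi(t)=t\log t-t+1\ge0$. Then
\[
\mathcal F(\nu)+2A=\int_{|x|\le A}\Phi(T\nu)+\int_{|x|>A}\big(\Phi(T\nu)-1\big).
\]
For $\nu=1_{[-A,A]}$ this is at most $C$. For $\nu=\mu$ the last integral is at least $-C$, by (P$_1$). Hence $\int_{-A}^A\Phi(f)\le C$.

Now take $\chi(x)=\min\{1,(A-|x|)^+/D\}$ and $\nu=(1-\chi)\mu+\chi$. Then $T\nu=(1-\chi)f+\chi+\eta$, where
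\[
|\eta(x)|=\Big|\int(\chi(x)-\chi(t))f_Z(x-t)\,(\mu-1)(\mathrm dt)\Big|\le\frac CD\,\rme^{-c\operatorname{dist}(|x|,[A-D,A])}.
\]
On bounded subsets of $[0,\infty)$, $\Phi$ is $\frac12$-H\"older, and
\[
\Phi(t+\eta)\le\Phi(t)+C|\eta|^{1/2}\Phi(t)+C|\eta|^{3/2}.
\]
For $t\le\frac12$ this follows from the H\"older bound. For $t\ge\frac12$ it follows from $\Phi(t+\eta)-\Phi(t)\le\eta\log t+\eta^2/t$. Use this inequality and convexity on $[-A,A]$, and the H\"older bound outside. The result is
\[
0\le\mathcal F(\nu)-\mathcal F(\mu)\le-\int\chi\,\Phi(f)+CD^{-1/2}.
\]
Thus $\int_{|x|\le A-D}u^2\le CD^{-1/2}$. Since $|u'|\le C$, (P$_2$) follows.

\emph{Proof of (P$_3$).} By (P$_1$) and (P$_2$), $\mu([x-C,x+C])\ge c$ for all $|x|\le A$. If $\sigma>0$, or if the $a_j$ take both signs, then $f_Z(z)\ge c\rme^{-Cz^2}$ on $\bbR$. In that case $q=\log f$ has the required growth.

In the remaining case we may assume $\sigma=0$ and all $a_j\ge0$. Then $f_Z(z)\ge c\rme^{-Cz}$ for $z\ge0$. So $q=1_{[x_1,\infty)}\log f$ has the required growth for a suitable $x_1=-A+C$. For $t<x_1\le x$, log-concavity gives
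\[
f_Z(t-x)f_Z(0)\le f_Z(t-x_1)f_Z(x_1-x).
\]
Also $\int f_Z(t-x_1)|\log f(t)|\rmd t\le C$, because $g(x_1)\ge0$ and $f\le C$. For $x-x_1\ge C$ we therefore have
\[
|g(x)-\tilde g(x)|\le Cf_Z(x_1-x)\le C\,\mathbb P(Z\le x_1-x+1)\le C\rme^{-k(x-x_1-1)}\,\bbE\rme^{-kZ}.
\]
Finally, since $n(\omega)\to\infty$,
\[
\log\bbE\rme^{-kZ}\le\sum_j\min\{ka_j,k^2a_j^2\}\le2k\sum_ja_j\arctan(a_jk)=k\int_0^k\frac{\Psi'(\omega)^2}{n(\omega)}\rmd\omega\le k\Big(C+\frac{d(k)}4\Big).
\]
This proves (P$_3$).

\emph{Finite sums.} Let $Z=\sum_{j=1}^Ja_jE_j$ with $J\ge2$. We use an energy iteration of the type used to prove compact support in higher-order elliptic problems~\cite{Bernis}. Choose $D$ so that $|u|\le\frac12$ for $|x|\le A-D$. On this interval
\[
\mu-1=\prod_j(1+a_j\partial)u,\qquad\log f=\prod_j(1-a_j\partial)g,\qquad 0\le g\le C .
\]
For $1\le\rho\le A-D$ and $0<r\le1$, put $\mathcal E(\rho)=\int_{-\rho}^\rho(g+u^2)$ and $\Delta=\mathcal E(\rho)-\mathcal E(\rho-r)\le C$. Rescale each of the two intervals $\rho-r\le|x|\le\rho$ to unit length. The differential equation for $g$ then gives, on these intervals,
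\[
|g^{(l)}|\le Cr^{-l}\big(r^{-1}\Delta+r^{J-1/2}\Delta^{1/2}\big)\qquad(l<J).
\]
Let $\chi\ge0$ be a cutoff that equals $1$ for $|x|\le\rho-r$, vanishes for $|x|\ge\rho$, and satisfies $|\chi^{(l)}|\le Cr^{-l}$. By~\eqref{eq:KKT},
\[
-\int\chi g=\int u\prod_j(1-a_j\partial)(\chi g).
\]
The terms with no derivative on $\chi$ sum to $\int\chi u\log f\ge c\int\chi u^2$. Estimating the other terms gives
\[
\mathcal E(\rho-r)\le C\big(r^{-J-1/2}\Delta^{3/2}+\Delta\big).
\]
If $\mathcal E(\rho)>0$, choose $r=\min\{1,\mathcal E(\rho)^{1/(2J+1)}\}$. Then $\mathcal E(\rho-r)\le C\Delta$. This gives both $\mathcal E(\rho-r)\le C$ and $\mathcal E(\rho-r)\le(1-c)\mathcal E(\rho)$. On iteration, the steps $r$ have bounded sum, so $\mathcal E(A-C)=0$. Thus $\mu$ equals Lebesgue measure on $|x|<A-C$, and $K(A)=\infty$. \qed

\section{Proof of Lemma~\ref{lem:symbol}}\label{app:symbol}
Let $Z$ be as in~\eqref{eq:PF}, so that $p$ is entire. Put $\zeta=z/n$ and
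\[
t_j=\frac{a_j^2k^2}{1+a_j^2k^2},\qquad x_j=t_j(|\zeta|^2-1),\qquad y_j=\frac{2a_jk\im\zeta}{1+a_j^2k^2}.
\]
Then $\sigma^2k^2+\sum_jt_j=n/2$, and
\[
|p(z)|^2=\rme^{\sigma^2k^2(\re(\zeta^2)-1)}\prod_j(1+x_j-y_j)\rme^{y_j}\le\exp\Big(\frac n2(|\zeta|^2-1)\Big).
\]
This proves the upper bound.

Next let $|\zeta|\ge1$ and $|\im\zeta|\le\frac12$. Then $x_j\ge0$, $|y_j|\le\frac12$ and $y_j^2\le4t_j(\im\zeta)^2$. Use $\log(1-t)\ge-t-t^2$ with $t=y_j/(1+x_j)$, and then the concavity of the logarithm:
\[
\log(1+x_j-y_j)+y_j\ge(1-|y_j|)\log(1+x_j)-y_j^2\ge t_j\big(\log|\zeta|-4(\im\zeta)^2\big).
\]
Likewise $\re(\zeta^2)-1\ge\log|\zeta|-4(\im\zeta)^2$. Hence $|p(z)|\ge|\zeta|^{n/4}\rme^{-(\im z)^2/n}$, which proves the lower bound.

For the limit, put $b_j=a_j/(\ell(1+ia_jk))$. Then $|b_j|\le1/n$ and $\sigma^2/\ell^2+\sum_j|b_j|^2=1/(2n)$. The choice of $s$ gives $p'(n)/p(n)=\frac12$, so for $|z|\le n/2$,
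\[
\log\frac{p(n+z)}{p(n)}-\frac z2=\frac{\sigma^2z^2}{2\ell^2}+\sum_j\big(\log(1+ib_jz)-ib_jz\big)=O(|z|^2/n).
\]

In the setting of Theorem~\ref{thm:imp}, $p$ is the Gaussian symbol divided by $\phi_1(z/\ell)$, where $\phi_1(z)=\bbE\rme^{-izZ_1}$. The hypotheses make $\phi_1$ holomorphic, bounded, Lipschitz and bounded away from zero on some fixed strip around $\bbR$. Since $\ell=2\sigma^2k\to\infty$, all the assertions persist. \qed

\section{Proof of Lemma~\ref{lem:periodic}}\label{app:periodic}
For $r(k,\varphi)=\sum_mr_m(k)\rme^{im\varphi}$, define at the given frequency $k$
\[
|r|_l=\sum_m(1+|m|)^l\big(|r_m|+k|r_m'|/n\big).
\]
This quantity is submultiplicative. Let $\rho$ be a product of some of the factors $(1+ia_jk)^{-1}$, and let $t$ be the sum of the corresponding $t_j$. For $m\ne0$, set
\[
\rho^{[m]}=\rho(mk)\,\rme^{-im\arg\rho(k)}/|\rho(k)| .
\]
Then
\begin{equation}\label{eq:harm}
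\rho^{[\pm1]}=1,\qquad|\rho^{[m]}|\le|m|^{-t},\qquad|k\partial_k\log\rho^{[m]}|\le2m^2t .
\end{equation}
It suffices to check this for one factor. In that case $|\rho^{[m]}|^{-2}=1+t(m^2-1)\ge|m|^{2t}$, and the logarithmic derivative is $t+t\,im(im-ak)/(1+imak)$.

Let $\varphi_j=kx+\theta+\arg\rho_j(k)$ and $Y_j=\sum_{m\ne0}\rho_j(mk)\rme^{im(kx+\theta)}$. At level $j$ we take norms in the variables $(k,\varphi_j)$. By~\eqref{eq:harm}, for $n_j\ge10$,
\[
|Y_j/R_j-\cos\varphi_j|_5=O(2^{-n_j}).
\]
Poisson summation gives $\bar w_j=\gamma-1+\gamma Y_j$ for $j\le J$. Since $|Y_J|_5=O(R_J)$ and $R_J\le2\rme^{-n/4}$,
\[
\log(1+Y_J)=Y_J+\tilde Y,\qquad|\tilde Y|_5=O(R_J^2).
\]
Apply~\eqref{eq:harm} to the factors $J+1,\dots,j$. For $j>J$ this gives
\[
\bar w_j=b(k)+Y_j+\tilde Y_j,\qquad|\tilde Y_j|_3=O(R_JR_j),
\]
where $b$ is $\log\gamma$ plus the mean of $\tilde Y$.

In particular, $(\bar w_{2J}-b)/R_{2J}$ is close to a cosine in $|\cdot|_3$. It therefore has a unique, nondegenerate minimum in each period. The minimum value is $C^1$ in $k$, and its derivative is the partial derivative at the minimizer. The normalization $\min\bar w_{2J}=0$ thus gives $|b|_3=O(R_{2J})$. As $R_{2J}=R_J^2/2$, we also get $|\gamma-1|_3=O(R_J^2)$.

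Finally, $R_j\ge R_J$ for $j\le J$, and $R_{2J}/R_j\le\rme^{-(n-n_j)/2}$ for every $j$. Collecting the terms,
\[
|r_j|_3=O\big(2^{-n_j}+\rme^{-n/4}+\rme^{-(n-n_j)/2}\big).
\]
Under the stated hypothesis this is $o(1/n)$, which proves the lemma. \qed

\end{document}
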